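\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\underline{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The growth of a bouquet of pseudo-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rates of growth at which the Julia set of a disjoint-type entire function $f$ can be a bouquet of pseudo-arcs. If even one Julia continuum is indecomposable, then the iterates of the maximum modulus $M(r,f)$ must outrun those of the exponential function. This excludes, for example, $\log\log M(r,f)\le(\log r)^K$.

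Conversely, every nondecreasing bound on $\log\log M(r,f)$ that is compatible with this condition is satisfied, up to a constant factor, by a function whose Julia continua are all pseudo-arcs. The function can be taken to have lower order $1/2$, two critical values and no finite asymptotic values.
\end{abstract}

\maketitle

\section{Introduction}

We study how the growth of a transcendental entire function restricts the topology of its Julia set. Growth is measured by the maximum modulus $M(r,f)=\max_{|z|=r}|f(z)|$, and we work in the following class.

\begin{defn}\label{defn:disjoint}
A transcendental entire function $f$ is of \emph{disjoint type} if some bounded Jordan domain $D$ contains all singular values of $f$ and satisfies $f(\overline D)\subset D$. A \emph{Julia continuum} of such a function is a connected component of the Julia set $J(f)$, together with $\infty$.
\end{defn}

If $f$ has finite order, then every Julia continuum is an arc \cite{Bar,RRRS}. This fails already for very small infinite order. Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{RRRS} constructed a disjoint-type function whose Julia set contains no curve to infinity, thereby answering a question of Eremenko, and their example can be made to satisfy
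\begin{equation}\label{eqn:rrrs}
\log\log M(r,f)\le(\log r)^{1+o(1)}.
\end{equation}
Brown \cite{Bro} has obtained counterexamples to Eremenko's question with explicit bounds for the $o(1)$ term.

At the opposite extreme from the arc lies the \emph{pseudo-arc} (see Section~\ref{sec:background}). Rempe \cite{Rem} showed that all Julia continua of a disjoint-type function can be pseudo-arcs. We then call $J(f)$ a \emph{bouquet of pseudo-arcs}. His example has infinite lower order, and Benitez and Rempe improved it as follows.

\begin{thm}[\cite{BR}]\label{thm:BR}
There is a disjoint-type entire function of lower order $1/2$ whose Julia set is a bouquet of pseudo-arcs. It can be chosen with two critical values, no finite asymptotic values and critical points of bounded degree.
\end{thm}

The lower order controls $M(r,f)$ only along a sequence of radii, and \cite{BR} gives no bound that is valid for all large $r$. It is natural to ask whether a bouquet of pseudo-arcs can satisfy \eqref{eqn:rrrs} and, if not, how slowly it can grow. We show that it cannot, and we find the exact threshold. Throughout, exponents on functions denote iterates; this includes $\exp^n$ and $\log^n$.

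\begin{defn}\label{defn:outrun}
Let $h$ be a nondecreasing real function with $h^n(x)\to\infty$ for all large $x$. We say that $h$ \emph{outruns the exponential} if, for large $x$, there is no $y$ such that $h^n(x)\le\exp^n(y)$ for all $n\ge0$.
\end{defn}

By monotonicity, the condition does not depend on the large number $x$. If $h\ge\exp$, it says that $\log^n(h^n(x))\to\infty$.

\begin{thm}[The growth of bouquets of pseudo-arcs]\label{thm:main}
Let $\Psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\Psi(x)\ge x$, and consider the condition
\begin{equation}\label{eqn:growth}
\log\log M(r,f)=O\bigl(\Psi(\log r)\bigr)\qquad(r\to\infty).
\end{equation}
The following are equivalent.
\begin{enumerate}[(a)]
\item There is a disjoint-type $f$ satisfying \eqref{eqn:growth} whose Julia set is a bouquet of pseudo-arcs.
\item There is a disjoint-type $f$ satisfying \eqref{eqn:growth} with an indecomposable Julia continuum.
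\item For some $K\ge1$, the function $x\mapsto\exp(K\Psi(x))$ outruns the exponential.
\end{enumerate}
\end{thm}

No regularity is required of $\Psi$. The assumption $\Psi(x)\ge x$ is no restriction, since disjoint-type functions have lower order at least $1/2$. Each direction of the theorem holds in a stronger form. The first requires no hypothesis on the number or the shape of the tracts.

\begin{thm}[Slow growth forces decomposability]\label{thm:necessary}
Let $f$ be of disjoint type, and suppose that $r\mapsto M(r,f)$ does not outrun the exponential. Then $\infty$ has arbitrarily small connected neighbourhoods in every Julia continuum of $f$. In particular, every Julia continuum is decomposable.
\end{thm}

The second retains all the conclusions of Theorem~\ref{thm:BR}, and sharpens the one on the lower order.

\begin{thm}[Bouquets of optimal growth]\label{thm:sufficient}
Let $\Psi$ satisfy the hypotheses and condition~(c) of Theorem~\ref{thm:main}, and let $\omega(r)\to\infty$ as $r\to\infty$. Then there is a disjoint-type function $f$ satisfying \eqref{eqn:growth} such that
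\begin{enumerate}[(a)]
\item every Julia continuum of $f$ is a pseudo-arc;
\item $f$ has exactly two critical values, no finite asymptotic values, and critical points of bounded degree;
\item $f$ has lower order $1/2$, and $\displaystyle\liminf_{r\to\infty}\frac{\log M(r,f)}{\omega(r)\sqrt r}=0$.
\end{enumerate}
\end{thm}

The function $\omega$ cannot be replaced by a constant; see Remark~\ref{rmk:beurling}.

The threshold becomes a series test when growth is measured by the generalised logarithm of \cite{CO}. This is the homeomorphism $\alpha$ of $[0,\infty)$ with $\alpha(x)=x$ on $[0,1]$ and $\alpha(e^x)=\alpha(x)+1$ for $x\ge0$.

\begin{cor}[A series test]\label{cor:series}
Let $\delta\colon[1,\infty)\to(0,1]$ be nonincreasing with $\delta(y)\ge y^{-2}$. There is a disjoint-type function $f$ whose Julia set is a bouquet of pseudo-arcs and which satisfies
\begin{equation}\label{eqn:alpha}
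\alpha(M(r,f))\le\alpha(r)+1+\delta(\alpha(r))\qquad\text{for all large }r
\end{equation}
if and only if $\sum_{n}\delta(n)=\infty$.
\end{cor}

In terms of elementary functions, we obtain the following.

\begin{cor}\label{cor:elementary}
\begin{enumerate}[(a)]
\item Let $f$ be of disjoint type. If there are $k,K\ge1$ with $\log^{k+1}M(r,f)\le(\log^kr)^K$ for all large $r$, then no Julia continuum of $f$ is indecomposable. In particular, this holds under \eqref{eqn:rrrs}.
\item There is a disjoint-type $f$ whose Julia set is a bouquet of pseudo-arcs such that, for every $k\ge0$ and $\eps>0$, we have $\log^{k+2}M(r,f)\le(\log^kr)^\eps$ for all large $r$.
\end{enumerate}
\end{cor}

Let us describe the proofs and their relation to earlier work. Points in a Julia continuum separate at least as quickly as the iterates of $\exp$ grow. If $M(\cdot,f)$ does not outrun the exponential, then every sufficiently distant point of the continuum therefore escapes at the maximal rate, and so can be joined to $\infty$ without backtracking far. This is a relative of the head-start arguments in \cite{RRRS} and \cite{RRS}.

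For the construction we use the tracts of \cite{BR}, which are strips with a sequence of wiggles. We also take from \cite{BR}, where it is adapted from Henderson \cite{Hen}, the plan of making a one-dimensional map crooked by treating one interval at a time. In \cite{BR} each interval is covered by a single wiggle. The intervals are far too long for this to be compatible with \eqref{eqn:growth}. Our new step is to shorten an interval first. A short wiggle at its left endpoint makes this endpoint move at the fastest permitted rate, while the right endpoint moves at essentially the rate of $\exp$. Condition~(c) of Theorem~\ref{thm:main} is exactly what allows the left endpoint to catch up, after which one short wiggle finishes the job. These wiggles follow an orbit, as do those of \cite{RRRS}, so we cannot place each new one arbitrarily far away as in \cite{BR}. Instead we carry out the whole induction for an explicit real map, and compare this map with an entire function only at the end.

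\subsection*{Structure of the paper}
Section~\ref{sec:background} contains background, and Section~\ref{sec:necessary} proves Theorem~\ref{thm:necessary}. In Sections~\ref{sec:model} and~\ref{sec:crooked} we define the real model and make it crooked. Section~\ref{sec:criterion} shows that an entire function close to a crooked model has a bouquet of pseudo-arcs as its Julia set. Such a function is constructed in Sections~\ref{sec:tract} and~\ref{sec:folding}. The remaining results are deduced in Section~\ref{sec:proofs}.

\subsection*{Notation}
We write $\HH$ for the right half-plane, $\DD$ for the unit disc and $D(z,r)$ for Euclidean discs. Hyperbolic metrics have curvature $-1$. We set
\[\log^*x=\min\{n\ge0\colon x\le\exp^n(1)\}.\]
Thus $h$ outruns the exponential if and only if $\log^*h^n(x)-n$ is unbounded above. The letters $C$ and $c$ denote positive constants, which may change from line to line and may depend on the functions under consideration.

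\section{Continua and logarithmic coordinates}\label{sec:background}

A \emph{continuum} is a non-empty compact connected metric space. It is \emph{decomposable} if it is the union of two proper subcontinua, and \emph{indecomposable} otherwise. It is \emph{hereditarily indecomposable} if any two subcontinua are nested or disjoint. It is \emph{arc-like} if it admits continuous maps onto $[0,1]$ with arbitrarily small fibres. A \emph{pseudo-arc} is an arc-like hereditarily indecomposable continuum; by \cite{Bing}, all pseudo-arcs are homeomorphic.

We use two standard facts about a continuum $X$; see \cite{Nad}. If a proper subcontinuum of $X$ has non-empty interior, then $X$ is decomposable. If $U\subset X$ is open and non-empty, then every component of $X\setminus U$ meets $\partial U$ (the \emph{boundary bumping theorem}).

Next we recall the logarithmic change of variable \cite{EL}; see \cite[Section~2]{RRRS} and \cite[Section~3]{Rem}. Let $f$ and $D$ be as in Definition~\ref{defn:disjoint}, conjugated by a translation so that $0\in D$. Set
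\[H=\exp^{-1}(\C\setminus\overline D),\qquad \T=\exp^{-1}\bigl(f^{-1}(\C\setminus\overline D)\bigr).\]
Then $\overline\T\subset H$, and there is a $2\pi i$-periodic map $F\colon\T\to H$ with $\exp\circ F=f\circ\exp$. The components of $\T$ are called \emph{tracts}. They form a locally finite family of unbounded Jordan domains, each disjoint from its $2\pi i\Z$-translates. On each tract, $F$ is a conformal isomorphism onto $H$ that extends to a homeomorphism of the closures fixing $\infty$. For a sequence $\s=T_0T_1T_2\dots$ of tracts, let
\[J_{\s}=\{z\colon F^n(z)\in\overline{T_n}\text{ for all }n\ge0\},\qquad \hat J_{\s}=J_{\s}\cup\{\infty\}.\]
The Julia continua of $f$ are the homeomorphic images under $\exp$ (extended by $\infty\mapsto\infty$) of those $\hat J_{\s}$ for which $J_{\s}\ne\emptyset$. Orbits of points in $J_{\s}$ stay in the open tracts.

A tract $T$ contains no disc of radius greater than $\pi$. By Koebe's theorem, its hyperbolic density therefore satisfies
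\begin{equation}\label{eqn:density}
\rho_T\ge 1/(2\pi).
\end{equation}
Fix $a>0$ with $\{\re z>a-1\}\subset H$. The following is a version of \cite[Lemma~3.1]{RRRS}.

\begin{lem}[Exponential separation]\label{lem:separation}
If $z,w$ lie in the same tract and $F(z),F(w)\in\overline\T\cup\{\re\zeta\ge a\}$, then
\begin{equation}\label{eqn:logdist}
|z-w|\le C+4\pi\log(1+|F(z)-F(w)|).
\end{equation}
If $z,w\in J_{\s}$ and $|z-w|$ is sufficiently large, then $|F^n(z)-F^n(w)|\ge\exp^n(|z-w|/26)$ for all $n\ge0$.
\end{lem}

\begin{proof}
Two points $\zeta,\zeta'$ of real part at least $a$ have hyperbolic distance at most $2\log(1+|\zeta-\zeta'|)$ in $\{\re z>a-1\}$, and hence in $H$. The set $\overline\T\cap\{\re z\le a\}$ is compact in $H$ modulo $2\pi i$. So each of its points lies at bounded hyperbolic and Euclidean distance from some point of $a+2\pi i\Z$. Now \eqref{eqn:logdist} follows from \eqref{eqn:density}.

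Put $y_n=|F^n(z)-F^n(w)|/26$. Since $4\pi<13$, we obtain $y_{n+1}\ge e^{2y_n}/26\ge e^{y_n}$ whenever $y_n$ is large.
\end{proof}

\section{The necessary rate of growth}\label{sec:necessary}

Let $f$ be of disjoint type. Fix a large $R$, let $M^n$ denote the iterates of $M(\cdot,f)$, and set $x_n=\log M^n(R)$. Then $x_{n+1}/x_n\to\infty$. The disc of radius $e^{x_n}$ about the origin is mapped into that of radius $e^{x_{n+1}}$. The translation made in Section~\ref{sec:background} moves each of these discs into the next, as does its inverse, provided $R$ is large. Hence
\begin{equation}\label{eqn:speed}
\re z\le x_n\quad\Longrightarrow\quad\re F^m(z)\le x_{n+m+2}
\end{equation}
whenever $F^m(z)$ is defined. We first show that the growth also limits the spiralling of the tracts.

\begin{lem}[Bound on spiralling]\label{lem:spiral}
Let $n$ be sufficiently large. If $z$ and $w$ lie in the same tract and have real parts at most $x_n$, then $|z-w|\le x_{n+3}$.
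\end{lem}

\begin{proof}
Choose a point $z_*\in\overline\T$ of least real part, and a tract $T_*$ with $z_*\in\partial T_*$. Let $\gamma$ consist of the horizontal ray from $-\infty$ to $z_*$, followed by an arc in $T_*$ from $z_*$ to $\infty$ that eventually coincides with $(F|_{T_*})^{-1}([a,\infty))$. If $\zeta$ lies on this final part and $\re\zeta\le x_n$, then $F(\zeta)\le x_{n+3}$ by \eqref{eqn:speed}. Thus \eqref{eqn:logdist} gives
\[|\im\zeta|\le C\log x_{n+3}\qquad\text{for all }\zeta\in\gamma\text{ with }\re\zeta\le x_n.\]

The curves $\gamma_k=\gamma+2\pi ik$ are pairwise disjoint, and a tract $T$ meets at most one of them. So $T$ lies between $\gamma_k$ and $\gamma_{k+2}$ for some $k$. Moving vertically from $z\in T$, we reach $\bigcup_l\gamma_{k+2l}$ within distance $4\pi$, and the first point reached lies on $\gamma_k$ or $\gamma_{k+2}$. Hence $|\im z-2\pi k|\le C\log x_{n+3}$ if $\re z\le x_n$, and the same holds for $w$. Therefore $|z-w|\le C(x_n+\log x_{n+3})\le x_{n+3}$.
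\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Fix $z_0\in J_{\s}$, where $\s=T_0T_1\dots$. Let $k$ be so large that $\re z_0<x_{k-2}$, that $x_k\ge a$, and that Lemma~\ref{lem:spiral} holds for all $n\ge k$. By hypothesis there is $y$ with $x_{n+k+3}<\exp^n(y)$ for all $n\ge0$.

Let $z\in J_{\s}$ be sufficiently far from $z_0$. By Lemma~\ref{lem:separation}, $|F^n(z)-F^n(z_0)|>x_{n+k+3}$ for all $n$. By \eqref{eqn:speed}, $\re F^n(z_0)\le x_{n+k}$. So Lemma~\ref{lem:spiral} implies
\[\re F^n(z)>x_{n+k}\qquad(n\ge0).\]
Pull back the horizontal ray from $F^n(z)$ to $+\infty$ through the tracts $T_{n-1},\dots,T_0$. We obtain a curve $\beta_n$ from $z$ to $\infty$, which lies in $\{\re\zeta>x_{k-2}\}$ by \eqref{eqn:speed}. Moreover, $F^m(\beta_n)\subset T_m$ for $m<n$. Any Hausdorff limit of a subsequence of $\beta_n\cup\{\infty\}$ is therefore a continuum that contains $z$ and $\infty$ and lies in
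\[E_k=\{\zeta\in J_{\s}\colon\re\zeta\ge x_{k-2}\}\cup\{\infty\}.\]
So the component of $E_k$ containing $\infty$ is a neighbourhood of $\infty$ in $\hat J_{\s}$. It is a proper subcontinuum, as it omits $z_0$, and it shrinks to $\infty$ as $k\to\infty$.
\end{proof}

\section{A one-dimensional model}\label{sec:model}

The following real map describes the real part of the inverse of the conformal map of a tract with wiggles, as we shall see in Section~\ref{sec:tract}. It is an explicit substitute for the one-dimensional projection of \cite{BR}.

\begin{defn}[Wiggle sequences]
A \emph{wiggle sequence} is a finite (possibly empty) or infinite sequence of intervals $[r_j,R_j]$, $j\ge1$, called \emph{wiggles}, such that
\[r_1\ge100,\qquad R_j\ge r_j+10,\qquad r_{j+1}\ge e^{R_j/2}.\]
Its \emph{profile} is the continuous piecewise linear function $p\colon\R\to\R$ with $p(0)=0$ that increases with slope $2$, with the following exception. On first reaching $r_j$, it makes three \emph{laps}: up to $R_j$ with slope $2/3$, down to $r_j$ with slope $-2/3$, and up to $R_j$ with slope $2/3$. The \emph{model map} is
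\[\phi\colon[0,\infty)\to[0,\infty),\qquad\phi(t)=p(\log\max(t,4)).\]
\end{defn}

For $x\ge4$, let $\phi_-(x)$ and $\phi_+(x)$ be the smallest and the largest preimage of $x$ under $\phi$. Let $N(x)$ be the number of wiggles with $r_j\le x$. Set $L(x)=R_{N(x)}$, with $L(x)=0$ if $N(x)=0$.

\begin{lem}[Properties of the model]\label{lem:model}
\begin{enumerate}[(a)]
\item $\phi$ is $1/2$-Lipschitz, $\phi(t)<\max(t,4)$, and $\phi(t)\to\infty$ as $t\to\infty$.
\item For $u\ge0$, we have $p(u)/2\le u\le p(u)/2+4L(p(u))$ and $N(p(u))\le\log^*u$.
\item $e^{x/2}\le\phi_-(x)\le e^{5x}$ for $x\ge4$, and $\phi_+(r_j)\ge e^{R_j/2}$.
\item If $4\le a<d$ and $[a,d]$ is not contained in a wiggle, then $\phi_+(a)<\phi_-(d)$.
\item If two wiggle sequences have the same wiggles with $r_j\le x$, then $\phi^{-1}([0,x])$ is the same for both, and the two model maps agree on this set.
\end{enumerate}
\end{lem}

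\begin{proof}
Part (a) holds because $|p'|\le2$ and $2\log t<t$. Once $p$ has reached $r_j$, it never falls below $r_j$ again, and $p$ decreases only on the middle laps. This gives (d) and (e).

The function $u-p(u)/2$ is constant between wiggles. On the three laps over $[r_j,R_j]$ it increases by $1$, $2$ and $1$ times $R_j-r_j$. This gives the first claim of (b). It also shows that $u\le x/2+4x$ when $p$ first reaches $x$, and that $u\ge r_j/2+3(R_j-r_j)\ge R_j/2$ at the end of the middle lap. So (c) holds. Finally, $r_j/4\ge\exp^{j-1}(25)$ by induction. Hence $r_j\le p(u)\le2u$ implies $j\le\log^*u$.
\end{proof}

The next definition and lemma follow \cite[Sections~5 and~6]{BR}.

\begin{defn}[Crossings]
A \emph{quadruple} consists of integers $4\le A_1<A_2<A_3<A_4$. A \emph{crossing of level $n$} for this quadruple is a compact interval whose endpoints are mapped by $\phi^n$ to $A_1$ and $A_4$, in either order, and whose interior is mapped into $(A_1,A_4)$. It is \emph{crooked} if it contains points $t_1<t_2<t_3$ with
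\[\phi^n(t_1)=\phi^n(t_3)=A_2,\qquad\phi^n(t_2)=A_3.\]
A \emph{child} of a crossing $J$ is a compact interval whose endpoints are mapped by $\phi$ onto those of $J$, and whose interior is mapped into that of $J$.

We call $\phi$ \emph{crooked} if, for every quadruple, there is a level at which all crossings are crooked.
\end{defn}

Any interval whose image under $\phi^n$ contains $[A_1,A_4]$ contains a crossing of level $n$. By Lemma~\ref{lem:model}(a), all crossings lie in $[4,\infty)$.

\begin{lem}[Properties of crossings]\label{lem:crossings}
Fix a wiggle sequence and a quadruple.
\begin{enumerate}[(a)]
\item There are finitely many crossings of level $n$. Each has length at least $3\cdot2^n$, and their left endpoints tend to $\infty$ with $n$.
\item The crossings of level $n+1$ are exactly the children of those of level $n$. Children of crooked crossings are crooked.
\item A crossing $[a,d]$ that is not contained in a wiggle has exactly one child, namely $[\phi_+(a),\phi_-(d)]$.
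\item No crossing is a proper subset of another, whatever their levels.
\item Let the wiggle sequence be finite, and let $n\ge0$. If $\rho$ is large enough, then appending wiggles to the right of $\rho$ changes neither the crossings of level at most $n$ nor their crookedness.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The bounds on length and position follow from Lemma~\ref{lem:model}(a) and~(c). The crossings of level $n$ have disjoint interiors and lie in a bounded set, so there are finitely many.

(b) Children of crossings are clearly crossings. Let $J'$ be a crossing of level $n+1$. The image under $\phi$ of its interior is connected and omits the images of both endpoints. These images are therefore the endpoints of $\phi(J')$. So $\phi(J')$ is a crossing of level $n$ with child $J'$. The last claim follows from the intermediate value theorem.

(c) By Lemma~\ref{lem:model}(d), all preimages of $a$ precede all preimages of $d$.

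(d) Let $J'\subset J$ have levels $n'$ and $n$, so that $\phi^n(J')\subset[A_1,A_4]$. If $n'<n$, then the endpoint of $J'$ that $\phi^{n'}$ sends to $A_1$ is sent below $A_1$ by $\phi^n$. If $n'>n$, then $\phi^{n'}(J')\subset[0,A_4)$. Both are impossible. So $n'=n$, and then $J'=J$.

(e) Choose $\rho$ to the right of $\phi^{-k}([A_1,A_4])$ for all $k\le n$, and apply Lemma~\ref{lem:model}(e) inductively.
\end{proof}

\section{Creating crookedness with short wiggles}\label{sec:crooked}

From now on, $\Psi$ and $K$ are as in Theorem~\ref{thm:main}(c). Set
\begin{equation}\label{eqn:theta}
\theta(x)=\min\bigl(4K\Psi(x/2),\,e^{\sqrt x}\bigr).
\end{equation}
This function is nondecreasing, and $\theta(x)\ge2x$ for $x\ge100$. We call a wiggle sequence \emph{admissible} if $R_j\le\theta(r_j)$ for all $j$. In this case $L(x)\le\theta(x)$ for $x\ge0$. The second term in \eqref{eqn:theta} will be useful for error estimates. It costs nothing, as the next lemma shows.

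\begin{lem}[Outrunning persists]\label{lem:outrun}
If $a_0\ge100$ and $a_{i+1}\ge e^{\theta(a_i)/2}$ for all $i$, then $\log^*a_i-i\to\infty$.
\end{lem}

\begin{proof}
Since $a_{i+1}\ge e^{a_i}$, the sequence $\log^*a_i-i$ is nondecreasing. So it is enough to show that it is unbounded. If $\theta(a_i)=4K\Psi(a_i/2)$ for all large $i$, then $a_{i+1}/2\ge\exp(K\Psi(a_i/2))$ for these $i$, and the claim follows from the hypothesis on $\Psi$.

Otherwise, $\theta(a_i)=e^{\sqrt{a_i}}$ for infinitely many $i$. Put $c_i=a_i^{1/3}$. Then $c_{i+1}\ge e^{c_i}$ for all $i$, and for infinitely many $i$ we have $c_{i+1}\ge\exp\bigl(\tfrac16\exp(c_i^{3/2})\bigr)\ge\exp^2(c_i)$. Hence $\log^*c_i-i\to\infty$.
\end{proof}

Fix a finite wiggle sequence and a quadruple. For large $n$, all crossings of level $n$ lie to the right of all wiggles, so each has exactly one child. The number of non-crooked crossings of level $n$ is therefore eventually nonincreasing. We call its limit the \emph{defect}. The following proposition is the main step of the construction.

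\begin{prop}[Reducing the defect]\label{prop:defect}
Suppose that a finite admissible wiggle sequence has defect $m>0$ for some quadruple, and let $\rho>0$. Then we can append finitely many wiggles to the right of $\rho$ so that the new sequence is admissible and has defect less than $m$.
\end{prop}

\begin{proof}
Choose a level $n_0\ge2$ at which all crossings lie to the right of the existing wiggles, and exactly $m$ are not crooked. Let $J_0=[a_0,d_0]$ be one of these $m$ crossings. Increase $\rho$ so that Lemma~\ref{lem:crossings}(e) applies with $n=n_0$, so that $\rho>\max(d_0,100)$, and so that $\rho\ge e^{R_j/2}$ for the existing wiggles.

\emph{Step 1: the left endpoint catches up.} We build an auxiliary infinite wiggle sequence. Suppose that $a_i$ has been defined. If $a_i>\rho$, append the wiggle $[a_i,\theta(a_i)]$. In either case, then set $a_{i+1}=\phi_+(a_i)>a_i$. By Lemma~\ref{lem:model}(e), the wiggles appended later do not change $\phi_+(a_i)$. By Lemma~\ref{lem:model}(c), $a_i\to\infty$, and
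\[a_{i+1}\ge e^{\theta(a_i)/2}\qquad\text{whenever }a_i>\rho.\]
So we do obtain a wiggle sequence, and $\log^*a_i-i\to\infty$ by Lemma~\ref{lem:outrun}.

Using the model map of this infinite sequence, define $d_{i+1}=\phi_-(d_i)$. Then $d_{i+1}\le e^{5d_i}$, and hence $10d_i\le\exp^i(10d_0)$ by induction. So $d_i<a_i$ for large $i$. Let $I\ge1$ be the least index with
\[a_I>\rho\qquad\text{and}\qquad d_I\le\theta(a_I).\]

We claim that $J_i=[a_i,d_i]$ is a crossing of level $n_0+i$ for $i\le I$, and is the only child of $J_{i-1}$ when $i\geq1$. Indeed, suppose that $J_i$ is a crossing and $i<I$. The only wiggle that can contain $a_i$ is $[a_i,\theta(a_i)]$, which is present only if $a_i>\rho$. In that case it does not contain $d_i$, by the choice of $I$. So Lemma~\ref{lem:crossings}(c) applies, and the claim follows by induction.

\emph{Step 2: the final wiggle.} Discard the wiggles $[a_i,\theta(a_i)]$ with $i\ge I$, and append $[a_I+1,d_I-1]$. We have $d_I-a_I\ge12$ by Lemma~\ref{lem:crossings}(a), and $d_I-1\le\theta(a_I+1)$. So the result is a finite admissible wiggle sequence. Moreover,
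\[d_{I-1}\le2\log d_I\le2\sqrt{a_I}<a_I.\]
By Lemma~\ref{lem:model}(e), the intervals $J_0,\dots,J_I$ are thus still crossings, each a child of the previous one. From now on $\phi$ is the model map of this finite sequence.

The only child of $J_I$ is $[\phi_+(a_I),\phi_-(d_I)]$. On it, $\phi$ takes the values $a_I$, $d_I-1$, $a_I+1$, $d_I$ in this order. The map $\phi^{n_0+I}$ is $1/2$-Lipschitz. It therefore sends the first and third of these values to within $1/2$ of one of $A_1,A_4$, and the second and fourth to within $1/2$ of the other. So the child of $J_I$ is crooked.

\emph{Step 3: no crossing is duplicated.} Every new wiggle is a proper subset of one of the crossings $J_i$. By Lemma~\ref{lem:crossings}(d), it contains no crossing of any level. The crossings of level $n_0$ are unchanged. They lie to the right of the old wiggles, and hence so do those of all higher levels. Thus every crossing of level at least $n_0$ has exactly one child. At most $m$ crossings of each such level are not crooked, namely the descendants of the original $m$, and the descendants of $J_0$ are eventually crooked. So the defect is at most $m-1$.
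\end{proof}

\begin{cor}[A crooked admissible model]\label{cor:crooked}
Let $\Lambda\colon[0,\infty)\to[0,\infty)$ be any function. There is an infinite admissible wiggle sequence whose model map is crooked, and for which $r_{j+1}\ge\Lambda(R_j)$ for infinitely many $j$.
\end{cor}

\begin{proof}
Enumerate the quadruples, and begin with the single wiggle $[100,110]$. At stage $k$, first append a wiggle $[r,r+10]$ with $r\ge\Lambda(R)$, where $R$ is the right end of the last wiggle so far. Then apply Proposition~\ref{prop:defect} until the $k$-th quadruple has defect zero. All its crossings of some level are now crooked. By Lemma~\ref{lem:crossings}(e), this remains true provided that all later wiggles lie sufficiently far to the right, which we require at the later stages.
\end{proof}

\section{A criterion for pseudo-arcs}\label{sec:criterion}

We now adapt the criterion of \cite[Section~5]{BR}. Our version applies directly to an entire function, and allows slowly growing errors.

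\begin{thm}[Functions close to a crooked model]\label{thm:criterion}
Let $f$ be of disjoint type with $D=\DD$, and suppose that the tracts of $F$ are the $2\pi i\Z$-translates of a single tract $T_f$. Let $\phi$ be a crooked model map. Suppose that there is $C$ such that, for all $z\in T_f$,
\begin{enumerate}[(i)]
\item $\re z>13$ and $|\im z|\le C$;
\item $\bigl|\re z-\phi(|F(z)|)\bigr|\le C(1+\log^*|F(z)|)$;
\item $\log^*|F(z)|\le\log^*\re z+C$.
\end{enumerate}
Then every Julia continuum of $f$ is a pseudo-arc.
\end{thm}

\begin{proof}
Let $J_{\s}\neq\emptyset$. Define the continuous maps $P_n\colon\hat J_{\s}\to[13,\infty]$ by $P_n(z)=\re F^n(z)$ and $P_n(\infty)=\infty$. By \eqref{eqn:density}, the inverse branches of $F$ have derivative of modulus at most $1/2$ on the convex set $\{\re w\ge13\}$. Together with (i), this gives
\begin{equation}\label{eqn:expansion}
|P_n(z)-P_n(w)|\ge2^n|z-w|-C\qquad(z,w\in J_{\s}).
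\end{equation}
So the fibres of $P_n$ shrink uniformly, and $\hat J_{\s}$ is arc-like.

Suppose, for a contradiction, that $X$ and $Y$ are subcontinua with a common point $\zeta$, neither containing the other. Choose finite points $x\in X\setminus Y$ and $y\in Y\setminus X$. Choose $\eps>0$ so that the closure of $D(x,\eps)$ misses $Y$ and that of $D(y,\eps)$ misses $X$. For large $n$, \eqref{eqn:expansion} shows that $P_n(x)\notin P_n(Y)$ and $P_n(y)\notin P_n(X)$. Both of these intervals contain $P_n(\zeta)$, so $P_n(x)$ and $P_n(y)$ lie on opposite sides of $P_n(\zeta)$.

Let $X'$ and $Y'$ be the components of $X\setminus D(x,\eps)$ and $Y\setminus D(y,\eps)$ that contain $\zeta$. By boundary bumping, there are points $x'\in X'\setminus Y$ and $y'\in Y'\setminus X$. The continuum $Z=X'\cup Y'$ has distance at least $\eps$ from $x$ and from $y$. Hence, for large $n$, the interval $P_n(Z)$ lies strictly between $P_n(x)$ and $P_n(y)$. In particular, $Z$ is a bounded subset of $\C$.

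\smallskip\noindent\emph{Claim.} There is $C_0$ such that, for all large $n$, all $k\ge0$ and all $z\in Z$,
\begin{equation}\label{eqn:shadow}
|P_n(z)-\phi^k(P_{n+k}(z))|\le e_n:=C_0(n+1).
\end{equation}

\noindent\emph{Proof of the claim.} By periodicity, (ii) and (iii) hold in every tract. So $\log^*|F^{n+1}|\le C(n+1)$ on the compact set $Z\cup\{x,y\}$, and on this set
\begin{equation}\label{eqn:onestep}
\bigl|P_n(z)-\phi(|F^{n+1}(z)|)\bigr|\le C(n+1).
\end{equation}
Suppose that $z\in Z$ and $|\im F^{n+1}(z)|>P_{n+1}(z)$, where $n$ is large. One of the points $v\in\{x,y\}$ has $13\le P_{n+1}(v)<P_{n+1}(z)$. By (i), the imaginary parts of $F^{n+1}(v)$ and $F^{n+1}(z)$ differ by a bounded amount. So their moduli are comparable. As $p$ is Lipschitz, the values of $\phi$ at these moduli differ by a bounded amount. Then \eqref{eqn:onestep} gives $|P_n(z)-P_n(v)|\le C(n+1)$, which contradicts \eqref{eqn:expansion} for large $n$.

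Hence $P_{n+1}(z)\le|F^{n+1}(z)|\le2P_{n+1}(z)$ for all large $n$ and all $z\in Z$. It follows that $|P_n(z)-\phi(P_{n+1}(z))|\le C(n+1)$. Since $\phi$ is $1/2$-Lipschitz, the left side of \eqref{eqn:shadow} is at most $\sum_{i\ge0}2^{-i}C(n+i+1)$. This proves the claim.

\smallskip
By \eqref{eqn:expansion}, we can fix $n$ so large that \eqref{eqn:shadow} holds, and that
\[\dist(P_n(x'),P_n(Y'))>2e_n+2,\qquad\dist(P_n(y'),P_n(X'))>2e_n+2.\]
As before, $P_n(x')$ and $P_n(y')$ lie on opposite sides of $P_n(\zeta)$. By symmetry we may assume that $P_n(x')<P_n(y')$. Set
\[A_1=\lceil P_n(x')+e_n\rceil,\quad A_2=A_1+1,\quad A_4=\lfloor P_n(y')-e_n\rfloor,\quad A_3=A_4-1.\]
Then
\begin{equation}\label{eqn:sides}
A_2+e_n<\min P_n(Y')\le\max P_n(X')<A_3-e_n,
\end{equation}
so these numbers form a quadruple. Let $k$ be a level at which all its crossings are crooked. By \eqref{eqn:shadow}, $\phi^k$ maps the interval $P_{n+k}(Z)$ over $[A_1,A_4]$. So this interval contains points $t_1<t_2<t_3$ with $\phi^k(t_1)=\phi^k(t_3)=A_2$ and $\phi^k(t_2)=A_3$.

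By \eqref{eqn:shadow} and \eqref{eqn:sides}, neither $t_1$ nor $t_3$ lies in $P_{n+k}(Y')$. So both lie in the interval $P_{n+k}(X')$, and hence so does $t_2$. But then $X'$ contains a point with $P_n\ge A_3-e_n$, contradicting \eqref{eqn:sides}.
\end{proof}

\section{The tract of a wiggle sequence}\label{sec:tract}

Fix an infinite admissible wiggle sequence. As in \cite[Sections~7 and~10]{BR}, let $T$ be the strip $\{|\im z|<\pi\}$ with the following slits removed for every $j$:
\begin{align*}
&\{r_j+iy\colon-\pi<y\le\pi/3\}\cup\{x+\pi i/3\colon r_j\le x\le R_j-1\},\\
&\{R_j+iy\colon-\pi/3\le y<\pi\}\cup\{x-\pi i/3\colon r_j+1\le x\le R_j\}.
\end{align*}
Over each wiggle, $T$ consists of three channels of height $2\pi/3$. A path from $-\infty$ to $+\infty$ traverses the top one to the right, the middle one to the left and the bottom one to the right.

We parametrise $T$ by the strip $\Sigma=\{|\im\zeta|<\pi/2\}$. For each of the four corners $u_*$ that a wiggle contributes to the graph of $p$, call $\{\zeta\in\Sigma\colon|\re\zeta-u_*|\le3\}$ a \emph{joint}. The joints are pairwise disjoint. Outside them, define
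\[q(u+iv)=p(u)+i\bigl(p'(u)v+y_0\bigr),\]
where $y_0$ equals $2\pi/3$, $0$ and $-2\pi/3$ on the first, second and third laps, and $y_0=0$ elsewhere. This map is conformal. It covers all of $T$ except for four pieces per wiggle: the entrance, the two turns and the exit. These pieces are translates of four fixed polygons, two of which have a slit. We extend $q$ over the joints by translates of four fixed piecewise affine homeomorphisms. The result is a quasiconformal homeomorphism $q\colon\Sigma\to T$, which is bi-Lipschitz for the Euclidean path metrics, is conformal outside the joints, and satisfies
\begin{equation}\label{eqn:q}
|\re q(\zeta)-p(\re\zeta)|\le C.
\end{equation}

Let $G\colon\HH\to T$ be a conformal isomorphism, normalised so that the quasiconformal map
\[\kappa=G^{-1}\circ q\circ\log\colon\HH\to\HH\]
fixes the boundary points $0$ and $\infty$. This determines $G$ up to a positive rescaling of $\HH$. Our estimates hold for any choice, with constants that depend on it. By reflection, $\kappa$ extends to a $K_0$-quasiconformal map of $\C$, for some $K_0$. Both $\kappa$ and $\kappa^{-1}$ are quasisymmetric (see \cite[Chapter~3]{AIM}), and
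\begin{equation}\label{eqn:qs}
|\kappa(w)-\kappa(w')|\ge c\,|\kappa(w)|\,\bigl(|w-w'|/|w|\bigr)^{K_0}\qquad\text{if }0<|w-w'|\le|w|.
\end{equation}

\begin{prop}[The tract realises the model]\label{prop:tract}
Let $w\in\HH$ with $|w|\ge1$, and put $x=\re G(w)$. Then
\begin{enumerate}[(a)]
\item $|x-\phi(|w|)|\le C(1+\log^*|w|)$;
\item $x/4-C\le\log|w|\le x/2+C(1+L(x+C))$.
\end{enumerate}
In particular, $x\to\infty$ as $|w|\to\infty$, and $\log|w|\le Ce^{\sqrt x}$ when $x\ge0$.
\end{prop}

\begin{proof}
Put $\ell(u)=\log|\kappa(e^u)|$. By quasisymmetry, $\log|\kappa|=\ell(u)+O(1)$ on the circle of radius $e^u$ about $0$, and $\ell$ changes by $O(1)$ across each joint. Suppose that there is no joint between real parts $u$ and $u'>u$. Then $\kappa$ is conformal on the annulus $\{e^u<|w|<e^{u'}\}$. Comparing the modulus of the image with those of inscribed and circumscribed round annuli, we obtain $\ell(u')-\ell(u)=u'-u+O(1)$. The ends of the joints cut $[0,u]$ into at most $8N(p(u))+2$ intervals. Summing over these, we find
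\begin{equation}\label{eqn:kappa}
\bigl|\log|\kappa(e^\zeta)|-u\bigr|\le C\bigl(1+N(p(u))\bigr)\qquad(u=\re\zeta\ge0).
\end{equation}

Write $w=\kappa(e^\zeta)$ with $\zeta\in\Sigma$, so that $G(w)=q(\zeta)$, and let $u=\re\zeta$. If $u<0$, then $|w|$ and $|x|$ are bounded and there is nothing to prove. Otherwise, \eqref{eqn:kappa} and Lemma~\ref{lem:model}(b) give $|\log|w|-u|\le C(1+\log^*u)$. In particular, $u\le2\log|w|+C$. Now (a) follows from \eqref{eqn:q}, as $p$ is Lipschitz. The first inequality of (b) follows because $x\le2u+C$. The second follows from \eqref{eqn:q}, \eqref{eqn:kappa} and Lemma~\ref{lem:model}(b), as $N\le L$. The last claims follow from (b), since $L(x)\le e^{\sqrt x}$ by admissibility.
\end{proof}

\section{Passing to an entire function}\label{sec:folding}

As in \cite{BR} and \cite[Section~15]{Rem}, we use quasiconformal folding. An unbounded locally finite tree $\Gamma\subset\C$ has \emph{bounded geometry} if the following hold with uniform constants: the edges are $C^2$; adjacent edges have comparable lengths and meet at angles bounded away from zero; and $\diam e\le C\dist(e,e')$ for non-adjacent edges $e,e'$. For $s>0$, let
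\[\Gamma(s)=\bigcup_{e}\{z\colon\dist(z,e)<s\diam e\},\]
where the union is over all edges.

\begin{thm}[Bishop]\label{thm:folding}
Let $\Gamma$ have bounded geometry, and let $\tau\colon\C\setminus\Gamma\to\HH$ be a conformal isomorphism fixing $\infty$. Suppose that each side of each edge corresponds under $\tau$ to an interval of length at least $\pi$. Then there are
\begin{enumerate}[(a)]
\item a number $s>0$ and a tree $\Gamma'$ with $\Gamma\subset\Gamma'\subset\Gamma(s)$;
\item a quasiconformal homeomorphism $\eta\colon\C\setminus\Gamma'\to\HH$ with $\eta=\tau$ off $\Gamma(s)$;
\item a quasiconformal map $\chi\colon\C\to\C$ and a transcendental entire function $f_0$ with $f_0\circ\chi=\cosh\circ\eta$ off $\Gamma'$.
\end{enumerate}
The function $f_0$ has no finite asymptotic values, its only critical values are $\pm1$, and its critical points have bounded degree.
\end{thm}

This is \cite[Theorem~1.1]{Bis}, in the form in which it is proved there; $\Gamma'$ and $\eta$ are described directly after its statement. For the bound on the degrees, see also \cite[Section~15]{Rem}.

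We apply the theorem to $\Gamma=\C\setminus\exp(T)$, which consists of $(-\infty,0]$ and the images of the slits, and to $\tau=G^{-1}\circ\log$. Put
\[\eps(x)=\exp(-x^{2/3}).\]
Divide $\partial T\cap\{\re z\ge0\}$ into segments so that those at real part $x$ have length comparable to $\eps(x)$. Include all corners, tips and branch points among the points of division, and divide the two lines $\im z=\pm\pi$ in the same way. The edges of $\Gamma$ are the images of these segments under $\exp$, together with $[-1,0]$. The function $\eps$ varies by a bounded factor on unit intervals. Any two of the lines and straight slit pieces that make up $\partial T$ meet at a right angle or have distance at least $1$. So $\Gamma$ has bounded geometry.

A side of a segment at real part $x$ corresponds under $q$ to an interval of $\partial\Sigma$ of length comparable to $\eps(x)$. By \eqref{eqn:qs} and Proposition~\ref{prop:tract}(b), its image under $G^{-1}$ has length at least $c\,\eps(x)^{K_0}e^{x/4}$ for large $x$. This tends to infinity. After rescaling $\HH$, we may therefore assume that all these lengths are at least $\pi$. Let $s$, $\Gamma'$, $\eta$, $\chi$ and $f_0$ be given by Theorem~\ref{thm:folding}, and define
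\[\mathcal N=\{z\in T\colon e^z\in\Gamma(s)\},\qquad T'=\{z\in T\colon e^z\notin\Gamma'\},\qquad\tilde G=\log\circ\,\eta^{-1}\colon\HH\to T'.\]
Then
\begin{equation}\label{eqn:thin}
\dist(z,\partial T)\le C\eps(\re z)\qquad\text{for }z\in\mathcal N\text{ with large real part.}
\end{equation}
Moreover, $\tilde G(w)=G(w)$ whenever one of these two points lies outside $\mathcal N$.

Theorem~\ref{thm:criterion} requires an estimate on the whole tract, including the part that is altered by folding. The next lemma provides it.

\begin{lem}[Folding moves points boundedly]\label{lem:folds}
If $\re w\ge1$ and $|w|$ is sufficiently large, then there is $w'\in\HH$ with $|w'|=|w|$ and $|\tilde G(w)-G(w')|\le1$.
\end{lem}

\begin{proof}
By quasisymmetry, $\arg\kappa^{-1}(t)$ is bounded away from $\pm\pi/2$ for $t>0$. So $G(t)$ stays at a definite distance from $\partial T$. Hence $G(|w|)\notin\mathcal N$ by \eqref{eqn:thin}. Follow the circle about $0$ from $|w|$ to $w$ within $\HH$, and let $w'$ be the last point with $G(w')\notin\mathcal N$. Then $\tilde G(w')=G(w')$, and we are done if $w'=w$. Otherwise, $\tilde G$ maps the remaining arc $\beta$, from $w'$ to $w$, into $\overline{\mathcal N}$.

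Let $x=\re G(w')$. By Proposition~\ref{prop:tract}, $x$ is large and $\log|w|\le Ce^{\sqrt x}$. As $\re w\ge1$, the hyperbolic length of $\beta$ is at most $\log(2|w|)$. So $\beta$ can be cut into at most $Ce^{\sqrt x}$ pieces of hyperbolic length at most $1$.

The map $\tilde G$ is a quasiconformal self-map of $\HH$ followed by a conformal map. The former sends sets of hyperbolic diameter at most $1$ to sets of bounded hyperbolic diameter. By Koebe's theorem, the image of a piece with initial point $v$ thus has diameter at most
\[C\dist(\tilde G(v),\partial T')\le C\dist(\tilde G(v),\partial T).\]
By \eqref{eqn:thin}, this is at most $C\eps(x)$ as long as $|\tilde G(v)-G(w')|\le1$. Since $Ce^{\sqrt x}\eps(x)<1$ for large $x$, induction along the pieces shows that $\tilde G(\beta)$ never leaves $D(G(w'),1)$.
\end{proof}

\begin{prop}[Realisation]\label{prop:realisation}
For every infinite admissible wiggle sequence there is a disjoint-type function $f$ that satisfies hypotheses (i)--(iii) of Theorem~\ref{thm:criterion}, with a single tract up to translation, and satisfies conclusion~(b) of Theorem~\ref{thm:sufficient}. Moreover,
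\begin{equation}\label{eqn:fgrowth}
\log\log M(e^x,f)\le x/2+C(1+L(x+C))\qquad\text{for large }x.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\chi(0)=0$. The dilatation of $\chi$ vanishes almost everywhere outside $\Gamma(s)$. By \eqref{eqn:thin} and the integrability of $\eps$, the set $\mathcal N\cap\{\re z\ge0\}$ has finite area. In other words, $\Gamma(s)\setminus\DD$ has finite logarithmic area. The Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter~V, \S6]{LV} then states that $\chi(z)/z$ has a finite non-zero limit at $\infty$. So a lift $\tilde\chi$, with $\exp\circ\tilde\chi=\chi\circ\exp$, satisfies
\begin{equation}\label{eqn:chi}
|\tilde\chi(z)-z|\le C\qquad(\re z\ge0).
\end{equation}

Let $f=\lambda f_0$, where $0<\lambda<1$ is so small that $|f(z)|<1$ for $|z|\le e^{13}$. Then $f$ is of disjoint type with $D=\DD$. It has no finite asymptotic values, and its critical points have bounded degree. Both $\lambda$ and $-\lambda$ are critical values, since a transcendental entire function with at most one singular value has an asymptotic value.

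Put $U=\{w\in\HH\colon|\lambda\cosh w|>1\}$. Decreasing $\lambda$ if necessary, we may assume that Lemma~\ref{lem:folds} applies to all $w\in U$, and that $\re\tilde G\ge0$ on $U$. The map
\[w\mapsto\log(\lambda\cosh w)=w+\log(\lambda/2)+\log(1+e^{-2w})\]
is a conformal isomorphism $U\to\HH$ that differs from the identity by a bounded amount. Since $|f_0|\le1$ on $\chi(\Gamma')$, the tracts of $F$ are the translates of $T_f=\tilde\chi(\tilde G(U))$. We may take
\[F(\tilde\chi(\tilde G(w)))=\log(\lambda\cosh w).\]
By Lemma~\ref{lem:folds} and \eqref{eqn:chi}, for each $z\in T_f$ there is thus $w'\in\HH$ with
\[|w'|\ge1,\qquad|z-G(w')|\le C,\qquad\bigl||F(z)|-|w'|\bigr|\le C.\]
Hypothesis (i) follows from this and the choice of $\lambda$. Hypothesis (ii) follows from Proposition~\ref{prop:tract}(a). Proposition~\ref{prop:tract}(b) gives
\[\log|F(z)|\le\re z/2+C(1+L(\re z+C))\le Ce^{\sqrt{\re z}},\]
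which implies (iii) and \eqref{eqn:fgrowth}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{rmk}\label{rmk:beurling}
A disjoint-type function $f$ is bounded on some curve from $0$ to $\infty$. Beurling's projection theorem (see \cite[Chapter~III]{GM}) therefore gives
\[\log M(r,f)\le C+C\sqrt{r/t}\,\log M(t,f)\qquad\text{for large }r<t.\]
So $\liminf_{t\to\infty}t^{-1/2}\log M(t,f)$ is positive, and the lower order is at least $1/2$. If this lower limit is finite, then $f$ has order $1/2$, and its Julia continua are arcs \cite{Bar,RRRS}. Hence Theorem~\ref{thm:sufficient}(c) is best possible.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
We may assume that $\omega(r)\le\log r$ for large $r$. Choose $\Lambda$ so that $\omega(e^x)\ge\exp(R^2)$ whenever $x\ge\Lambda(R)/2$. Take the wiggle sequence from Corollary~\ref{cor:crooked}, and the function $f$ from Proposition~\ref{prop:realisation}. Then (b) holds, and (a) follows from Theorem~\ref{thm:criterion}. For large $x$, admissibility gives
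\[L(x+C)\le\theta(x+C)\le4K\Psi\bigl((x+C)/2\bigr)\le4K\Psi(x).\]
So \eqref{eqn:growth} follows from \eqref{eqn:fgrowth}.

Finally, let $j$ be large with $r_{j+1}\ge\Lambda(R_j)$, and let $x=r_{j+1}/2$. Then $L(x+C)\le R_j$. By \eqref{eqn:fgrowth},
\[\frac{\log M(e^x,f)}{\omega(e^x)e^{x/2}}\le\exp\bigl(C(1+R_j)-R_j^2\bigr),\]
which tends to zero as $j\to\infty$. Together with Remark~\ref{rmk:beurling}, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b), and (c) implies (a) by Theorem~\ref{thm:sufficient}. Let $f$ be as in (b). Choose $K\ge1$ so that $\log M(e^x,f)\le h(x):=\exp(K\Psi(x))$ for large $x$. Then $\log M^n(e^x)\le h^n(x)$ for large $x$ and all $n$. By Theorem~\ref{thm:necessary}, $M(\cdot,f)$ outruns the exponential. Hence so does $h$.
\end{proof}

For the corollaries, note that $|\alpha-\log^*|\le1$, and that $\alpha'(x)\le1/x$ for $x\ge1$. So
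\begin{equation}\label{eqn:alphaK}
\alpha(Kx)-\alpha(x)=\alpha(\log x+\log K)-\alpha(\log x)\le\frac{\log K}{\log x}\qquad(x\ge e,\ K\ge1).
\end{equation}
Also, $\alpha(r)^2=o(\log^kr)$ for every $k$.

\begin{proof}[Proof of Corollary~\ref{cor:series}]
Suppose that $\sum\delta(n)<\infty$ and that $f$ satisfies \eqref{eqn:alpha}. Put $y_n=\alpha(M^n(R))$ for some large $R$. If $y_n\ge n\ge1$, then $y_{n+1}-(n+1)\le y_n-n+\delta(n)$. If $y_n<n$, then $y_{n+1}-(n+1)\le1$. So $y_n-n$ is bounded above, and $M(\cdot,f)$ does not outrun the exponential. By Theorem~\ref{thm:necessary}, every Julia continuum is decomposable.

Now suppose that $\sum\delta(n)=\infty$. Define a nondecreasing function $\Psi$ by
\[\alpha(\Psi(x))=\inf_{y\ge\alpha(x)}\bigl(y+\tfrac12\delta(y+1)\bigr).\]
Then
\[\alpha(x)+\tfrac12\delta(\alpha(x)+2)\le\alpha(\Psi(x))\le\alpha(x)+\tfrac12\delta(\alpha(x)+1).\]
The values $y_n$ of $\alpha$ along an orbit of $\exp\circ\Psi$ therefore satisfy
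\[y_n+1+\tfrac12\delta(y_n+2)\le y_{n+1}\le y_n+2.\]
Hence $y_n-n\ge\frac12\sum_{k<n}\delta(y_0+2k+2)\to\infty$, and $\exp\circ\Psi$ outruns the exponential. Theorem~\ref{thm:sufficient} provides a bouquet of pseudo-arcs with $\log\log M(r,f)\le C\Psi(\log r)$ for large $r$. By \eqref{eqn:alphaK},
\[\alpha(M(r,f))\le2+\alpha\bigl(C\Psi(\log r)\bigr)\le\alpha(r)+1+\tfrac12\delta(\alpha(r))+O(1/\log^2r).\]
As $\delta(y)\ge y^{-2}$, this gives \eqref{eqn:alpha}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elementary}]
Under the hypothesis of (a), \eqref{eqn:alphaK} yields
\[\alpha(M(r,f))\le k+2+\alpha(K\log^{k+1}r)\le\alpha(r)+1+O(1/\log^{k+2}r).\]
So \eqref{eqn:alpha} holds with $\delta(y)=y^{-2}$, and the first half of the preceding proof applies.

For (b), take $\delta(y)=1/y$ in Corollary~\ref{cor:series}. Then $\alpha(\log^{k+2}M(r,f))\le\alpha(r)-k-1+o(1)$, whereas $\alpha((\log^kr)^\eps)=\alpha(r)-k+o(1)$ by \eqref{eqn:alphaK}.
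\end{proof}

\begin{thebibliography}{RRRS11}

\bibitem[AIM09]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Bar07]{Bar} K.~Bara\'nski, \emph{Trees and hairs for some hyperbolic entire maps of finite order}, Math. Z. \textbf{257} (2007), 33--59.

\bibitem[BR21]{BR} T.~G. Benitez and L.~Rempe, \emph{A bouquet of pseudo-arcs}, arXiv:2105.10391.

\bibitem[Bin51]{Bing} R.~H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem[Bis15]{Bis} C.~J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem[Bro24]{Bro} A.~P. Brown, \emph{Slow-growing counterexamples to the strong Eremenko conjecture}, arXiv:2405.08811.

\bibitem[CO84]{CO} C.~W. Clenshaw and F.~W.~J. Olver, \emph{Beyond floating point}, J. ACM \textbf{31} (1984), 319--328.

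\bibitem[EL92]{EL} A.~E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[GM05]{GM} J.~B. Garnett and D.~E. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem[Hen64]{Hen} G.~W. Henderson, \emph{The pseudo-arc as an inverse limit with one binding map}, Duke Math. J. \textbf{31} (1964), 421--425.

\bibitem[LV73]{LV} O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[Nad92]{Nad} S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[Rem16]{Rem} L.~Rempe, \emph{Arc-like continua, Julia sets of entire functions, and Eremenko's Conjecture}, arXiv:1610.06278.

\bibitem[RRS10]{RRS} L.~Rempe, P.~J. Rippon and G.~M. Stallard, \emph{Are Devaney hairs fast escaping?}, J. Difference Equ. Appl. \textbf{16} (2010), 739--762.

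\bibitem[RRRS11]{RRRS} G.~Rottenfu{\ss}er, J.~R\"uckert, L.~Rempe and D.~Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. (2) \textbf{173} (2011), 77--122.

\end{thebibliography}

\end{document}
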